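\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[The Balitsky--Kovchegov equation with impact parameter]{Traveling-wave behavior for the Balitsky--Kovchegov equation with impact parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behavior of the Balitsky--Kovchegov equation of high-energy chromodynamics, with no symmetry assumption on the initial datum. Solutions with steep data converge to a universal traveling wave, independent of the orientation of the dipole. The saturation scale at the point $x$ is asymptotic to $Q(x)\,t^{-3/(2\lambda_*)}e^{c_*t}$, where only the continuous positive function $Q$ depends on the datum. For localized targets we also find the exact asymptotics of the total cross section, prove the Levin--Tuchin law, and show that $SO(3)$ symmetry need not be restored. The equation is treated as a Fisher-KPP problem on the geodesics of hyperbolic three-space, where an expanding front becomes horospherical exponentially fast.
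\end{abstract}

\keywords{Balitsky--Kovchegov equation; hyperbolic space; traveling waves; logarithmic correction; branching random walk}
\subjclass[2020]{45K05, 35C07, 35B40, 60J80, 81V05}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

The subject of this paper is the large-time behavior of solutions to the Balitsky--Kovchegov equation~\cite{Bal,Kov},
\begin{equation}\label{BK}\tag{BK}
\partial_tN(x,y)=\int_{\C}\big[N(x,z)+N(z,y)-N(x,y)-N(x,z)N(z,y)\big]K_{xy}(\dd z),\qquad N|_{t=0}=N_0,
\end{equation}
where $x,y\in\C$ and
\[
K_{xy}(\dd z):=\frac{|x-y|^2}{2\pi|x-z|^2|z-y|^2}\,\dd^2z .
\]
This is the basic nonlinear evolution equation of high-energy quantum chromodynamics, at leading order and fixed coupling. A pair $(x,y)$ is a \emph{dipole}, with \emph{size} $|x-y|$ and \emph{impact parameter} $(x+y)/2$. The unknown $N\in[0,1]$ is the amplitude for the dipole to scatter off a target, and $t$ is proportional to the logarithm of the energy. The state $1$ invades the state $0$, advancing toward smaller and smaller dipoles. The inverse of the size at which the transition occurs is the \emph{saturation scale} $Q_s$. The problem is to find $Q_s$, as a function of time and position, and the shape of the transition.

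For $0<\lambda<2$, the linearization of~\eqref{BK} at $0$ has the solutions $e^{\kappa(\lambda)t}|x-y|^\lambda$, where
\begin{equation}\label{kappa}
\kappa(\lambda):=\int_\C\big(|w|^\lambda+|1-w|^\lambda-1\big)K_{01}(\dd w)=2\psi(1)-\psi(\tfrac\lambda2)-\psi(1-\tfrac\lambda2),\qquad\psi=\Gamma'/\Gamma;
\end{equation}
see~\cite{Mue}. This function is strictly convex, symmetric about $1$ and unbounded at both ends, and $\kappa(1)=4\log2>0$. Hence $\kappa(\lambda)/\lambda$ has a unique minimum point $\lambda_*$, which lies in $(1,2)$. We set
\begin{equation}\label{m}
c_*:=\frac{\kappa(\lambda_*)}{\lambda_*}=\kappa'(\lambda_*)>0,\qquad m(t):=c_*t-\frac{3}{2\lambda_*}\log(1+t).
\end{equation}
Numerically, $\lambda_*\approx1.255$ and $c_*\approx2.44$. Our standing hypotheses on $N_0:\C^2\to[0,1]$ are
\begin{align}
\label{H1}\tag{H1}&N_0\not\equiv0\text{ is locally Lipschitz},\quad|\nabla N_0|\le C(1+|x|+|y|)^k\ \text{ for some }k\ge0,\\
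\label{H2}\tag{H2}&N_0(x,y)\le C|x-y|^\mu\ \text{ for some }\mu\in(\lambda_*,2).
\end{align}
They hold for the usual models, such as $N_0=1-\exp(-|x-y|^2T(\frac{x+y}2))$ with $T\ge0$ bounded, Lipschitz and nontrivial. To describe a target of finite extent we use the chordal distance on the Riemann sphere $\Sph$,
\[
\delta(x,y):=\frac{|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}} .
\]
We call the target \emph{localized} if the following stronger condition holds:
\begin{equation}\label{H*}\tag{H$^*$}
N_0\not\equiv0\text{ is Lipschitz with respect to }\delta,\qquad N_0\le C\delta^\mu\ \text{ for some }\mu\in(\lambda_*,2).
\end{equation}
An example is $N_0=1-\exp(-|A(x)-A(y)|^2)$, with $A$ the Coulomb potential of a nonzero, smooth, compactly supported density of total charge zero.

\medskip
\noindent{\bf The homogeneous problem.} Suppose that $N_0$ depends only on $|x-y|$, which corresponds to an infinite uniform target. Mueller and Triantafyllopoulos~\cite{MT}, using an absorbing barrier, and Munier and Peschanski~\cite{MP}, using an approximation by the Fisher-KPP equation, predicted that $N$ becomes a function of $|x-y|Q_s(t)$ alone, with $Q_s(t)\sim Ce^{m(t)}$. This property is known as \emph{geometric scaling}. The logarithm in~\eqref{m} is the analogue of Bramson's correction~\cite{Bra}. Levin and Tuchin~\cite{LT} predicted that behind the front $1-N$ is Gaussian in $\log(|x-y|Q_s)$.

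In this case the equation is dual to a branching random walk on the line, formed by the logarithms of the sizes in Mueller's dipole cascade~\cite{Mue,Mun}. Geometric scaling is then a short step from the theorems of A\"{\i}d\'ekon~\cite{Aid} and Madaule~\cite{Mad}, and we claim no credit for that case.

\medskip
\noindent{\bf The problem with impact parameter.} Actual targets are not homogeneous, and $N$ then depends on four real variables besides time. Much of the discussion has concerned the total cross section
\[
\sigma(r,t):=2\int_\C N(b+\tfrac r2,b-\tfrac r2,t)\,\dd^2b .
\]
Ferreiro, Iancu, Itakura and McLerran~\cite{FIIM} argued that saturation, combined with confinement, gives the Froissart growth $\sigma\asymp t^2$. Kovner and Wiedemann~\cite{KW} argued that~\eqref{BK} itself creates power tails in $b$ and makes $\sigma$ grow exponentially. The simulations in~\cite{GS,BS} show such tails. Formal arguments based on the linearized equation suggest a local form of geometric scaling~\cite{MPS,HM}. Gubser~\cite{Gub} studied solutions invariant under a subgroup $SO(3)$ of the M\"obius group, for which
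\begin{equation}\label{round}
Q_s\ \text{ is proportional to }\ (R^2+|x-b_0|^2)^{-1}\qquad\text{for some }R>0,\ b_0\in\C,
\end{equation}
and it has been suggested that the evolution restores this symmetry; see~\cite{Gub,HHU}.

All these works are formal or numerical. As far as we know, neither geometric scaling nor the asymptotics of $Q_s$ or $\sigma$ has been proved for any localized target.

\medskip
\noindent{\bf Fronts in the hyperbolic space.} Our guide is a recent paper of Gonz\'alez, Gonz\'alvez and Quir\'os~\cite{GGQ} on the Fisher-KPP equation in $\mathbb H^d$, which continues the work of Matano, Punzo and Tesei~\cite{MPT}. In $\mathbb R^d$, curvature makes a front issued from a compact set lag behind a planar one by a multiple of $\log t$~\cite{Gar,RRR}. It is shown in~\cite{GGQ}, for symmetric data, that this does not happen in $\mathbb H^d$. Large spheres approach horospheres exponentially fast, so a front of positive speed has the speed, the logarithmic correction and the profile of the horospherical problem. For later work on homogeneous trees and on periodic media see~\cite{AMPP,Hu}. Extremes of branching random walks on linear groups are studied in~\cite{GMX}. None of these results covers~\eqref{BK}.

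The link is that a dipole is a geodesic of $\mathbb H^3$, and~\eqref{BK} is invariant under the isometries of this space. A homogeneous target is a horospherical datum, whereas a localized target is concentrated on the geodesics that pass near a point.

\medskip
\noindent{\bf Objectives.} We use this principle to settle the questions above. The first result is geometric scaling at every impact parameter. Solutions are understood in the classical sense specified in Section~\ref{sec:prelim}.

\begin{theorem}\label{main}
There is an increasing homeomorphism $\Phi:[0,\infty)\to[0,1)$ with the following properties. The function $\Phi(|x-y|e^{c_*t})$ solves~\eqref{BK}. If $N_0$ satisfies~\eqref{H1}--\eqref{H2}, then~\eqref{BK} has a unique solution $N$, and there is a continuous function $Q:\C\to(0,\infty)$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{|x|,|y|\le R}\big|N(x,y,t)-\Phi\big(|x-y|\,Q(x)\,e^{m(t)}\big)\big|=0\qquad\text{for all }R>0.
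\end{equation}
\end{theorem}

For localized targets the description is global.

\begin{theorem}\label{localized}
Assume~\eqref{H*}. Then $\widehat Q(x):=(1+|x|^2)Q(x)$ extends to a continuous positive function on $\Sph$, and the following statements hold.
\begin{itemize}
\item[(i)] \textup{(Uniform convergence)} $\displaystyle\lim_{t\to\infty}\sup_{x,y\in\C}\big|N(x,y,t)-\Phi\big(\delta(x,y)\widehat Q(x)e^{m(t)}\big)\big|=0$.
\item[(ii)] \textup{(Cross section)} For every $r\ne0$,
\[
\lim_{t\to\infty}t^{\frac{3}{2\lambda_*}}e^{-c_*t}\sigma(r,t)=2\pi\widehat Q(\infty)\,|r|\int_0^\infty\frac{\Phi(a)}{a^2}\,\dd a\in(0,\infty).
\]
\item[(iii)] \textup{(Levin--Tuchin law)} Uniformly as $\delta(x,y)e^{m(t)}\to\infty$,
\[
-\log\big(1-N(x,y,t)\big)=\frac{1+o(1)}{c_*}\log^2\big(\delta(x,y)e^{m(t)}\big).
\]
\end{itemize}
\end{theorem}

Thus $Q$ always has the tail $|x|^{-2}$ of~\eqref{round}. It nevertheless remembers the shape of the target.

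\begin{corollary}\label{nosym}
There are localized targets for which $Q$ is not of the form~\eqref{round}.
\end{corollary}

\noindent\emph{Remarks.} (i) The threshold $\lambda_*$ in~\eqref{H2} cannot be lowered. The datum $\Phi(|x-y|)$ satisfies the bound for every $\mu\in[1,\lambda_*)$, and its front has no logarithmic correction.

\noindent(ii) Both exponents in Theorem~\ref{localized}(ii) are independent of the target. The rate $c_*$ is strictly smaller than the rate $\kappa(1)=4\log2$ of the linear theory.

\noindent(iii) We take from~\cite{GGQ} the reduction to the horospherical problem, but not its implementation by barriers in self-similar variables. Here the kernel is not integrable, the nonlinearity is nonlocal, and the datum has no symmetry. Moreover, a dipole has an orientation, which survives in the horospherical limit and needs a separate argument.

\medskip
\noindent{\bf Future perspectives.} We obtain no rate in~\eqref{conv}, and we do not characterize the functions $Q$ that can occur. Versions of~\eqref{BK} with running coupling or with confinement are not M\"obius invariant and lie outside our method.

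\medskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:geo} describes the geometry of dipoles. Section~\ref{sec:prelim} constructs the solution and states the results on branching random walks that we use. The proof of Theorem~\ref{main} is outlined in Section~\ref{sec:plan} and carried out in Section~\ref{sec:details}. Localized targets are treated in Section~\ref{sec:loc}.

\section{Geometric background}\label{sec:geo}

\noindent{\bf Dipoles as geodesics.} In the half-space model $\C\times(0,\infty)$ of $\mathbb H^3$, the dipole $(x,y)$ is the oriented geodesic from $x$ to $y$. Its height is $|x-y|/2$, so $-\log|x-y|$ is a horospherical coordinate. Its distance $\rho$ to the point $(0,1)$ is given by $\cosh\rho=1/\delta(x,y)$.

We call \emph{rotations} the M\"obius maps that fix this point. They preserve the metric $\delta$, which satisfies $\delta\le\min\{1,|x-y|\}$. Every dipole is the image under a rotation of some $(x,-x)$ with $|x|\le1$, and the size of the latter is at most $2\delta(x,-x)$.

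A M\"obius map $\gamma$ satisfies $|\gamma x-\gamma y|^2=|\gamma'(x)||\gamma'(y)||x-y|^2$. Hence it carries $K_{xy}$ to $K_{\gamma x,\gamma y}$ and leaves the equation invariant. We write $F\circ\gamma$ for $F(\gamma x,\gamma y)$.

\medskip
\noindent{\bf Dipoles as similarities.} We identify $g=(x,y)$ with the map $w\mapsto x+(y-x)w$, so that dipoles can be composed, and we write $|g|=|x-y|$. This map carries $\Lambda:=K_{01}$ to $K_{xy}$. Let $g_w^+$ be the longer and $g_w^-$ the shorter of the dipoles $(0,w)$ and $(w,1)$. The equation becomes
\begin{equation}\label{BK2}
\partial_tN(g)=\int\big[N(gg_w^+)-N(g)+N(gg_w^-)\big(1-N(gg_w^+)\big)\big]\Lambda(\dd w).
\end{equation}
The dipole $g_w^+$ is obtained from $(0,1)$ by moving one endpoint a distance $|g_w^-|$, and
\begin{equation}\label{integrable}
\int|g_w^-|^\lambda\,\Lambda(\dd w)<\infty\qquad\text{for }0<\lambda<2 .
\end{equation}

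\medskip
\noindent{\bf The kernel on the sphere.} The formula for $K_{xy}$ is unchanged if distances are replaced by $\delta$ and $\dd^2z$ by the area element $(1+|z|^2)^{-2}\dd^2z$. A chordal disc of radius $a\le1$ has area $\pi a^2$. Let $\omega\le\omega'$ be the two numbers $\delta(x,z)/\delta(x,y)$ and $\delta(z,y)/\delta(x,y)$. By the triangle inequality,
\begin{equation}\label{triangle}
\max\{1-\omega,\tfrac12\}\le\omega'\le1+\omega .
\end{equation}
Integrating in polar coordinates around $x$ and $y$ we find, uniformly in $x\neq y$,
\begin{equation}\label{omega}
K_{xy}(\omega\in\dd a)=\Big(\frac2a+O(1)\Big)\dd a\quad\text{on }(0,\tfrac12),\qquad K_{xy}(\omega\ge\tfrac12)\le C .
\end{equation}

\section{Analytic and probabilistic preliminaries}\label{sec:prelim}

\noindent{\bf The dipole cascade.} In Mueller's model~\cite{Mue}, a dipole $g$ splits into $gg_w^+$ and $gg_w^-$ at rate $\Lambda(\dd w)$. The total rate is infinite. As is customary for growth-fragmentations~\cite{Ber}, we let the longer piece keep the identity of its parent.

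Let $(t_i,w_i)$ be a Poisson process of intensity $\dd t\,\Lambda(\dd w)$. By~\eqref{integrable}, $\sum_{t_i\le t}|g^-_{w_i}|<\infty$ almost surely, so the time-ordered product $\eta_t=\prod_{t_i\le t}g_{w_i}^+$ converges. It is the state at time $t$ of the first individual. At each time $t_i$ a child is born in the state $\eta_{t_i-}g_{w_i}^-$. It evolves and reproduces by the same rule, with its own independent Poisson process.

Let $\cN_t$ be the set of individuals born by time $t$, and $g_u=(x_u,y_u)$ their states at that time. We set
\[
\xi_u:=y_u-x_u,\qquad r_u:=|\xi_u|,\qquad\ell_t:=\sum_{u\in\cN_t}r_u,\qquad R_t:=\sup_{u\in\cN_t}\max\{|x_u|,|y_u|\}.
\]
The branching property holds: given the past, each $u\in\cN_t$ starts the image under $g_u$ of an independent copy of the cascade.

Let $\theta_t$ be the law of the linear coefficient of $\eta_t$, and let $\nu:=2\Lambda|_{\{|w|<|1-w|\}}$, which is the image of $\Lambda$ under the linear coefficient of $g_w^-$. Convolutions are taken in the commutative group $\C\setminus\{0\}$. By the compensation formula, the $j$th generation contributes $\frac{t^j}{j!}\theta_t*\nu^{*j}$ to the mean measure $\pi_t$ of the points $\xi_u$. Hence, using Campbell's formula for $\theta_t$,
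\begin{equation}\label{mean}
\pi_t=\theta_t*\exp_*(t\nu),\qquad\E\sum_{u\in\cN_t}r_u^\lambda=e^{t\kappa(\lambda)}\quad(0<\lambda<2).
\end{equation}

The \emph{truncated} cascade is obtained by erasing all atoms with $|g_w^-|<\varepsilon$, together with their descendants. It has a finite splitting rate, and its dipoles $g_u^\varepsilon$ form a polygonal line from $0$ to $1$. We count an erased individual as a dipole of size zero. For each $u$ we have $g_u^\varepsilon\to g_u$ as $\varepsilon\to0$. Also, $\E\ell_t^\varepsilon$ increases to $\E\ell_t$, by~\eqref{mean} and its truncated version. Scheff\'e's lemma gives
\begin{equation}\label{scheffe}
\lim_{\varepsilon\to0}\E\sum_{u\in\cN_t}|r_u^\varepsilon-r_u|=0 .
\end{equation}

\begin{lemma}\label{length}
We have $\max\{1,R_t\}\le\ell_t$ almost surely, and $\E\ell_t^p\le e^{C_pt}$ for $1\le p<2$. The same holds for the truncated cascades.
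\end{lemma}

\begin{proof}
By~\eqref{scheffe} and Fatou's lemma it suffices to treat a truncated cascade, for which the first claim is clear. A splitting of $u$ increases $\ell$ by $r_uj(w)$, where $0\le j(w):=|w|+|1-w|-1\le2|g_w^-|$. By convexity,
\[
\sum_u\big[(\ell+r_uj)^p-\ell^p\big]\le\sum_u\frac{r_u}{\ell}\,\ell^p\big[(1+j)^p-1\big]=\ell^p\big[(1+j)^p-1\big].
\]
The constant $C_p:=\int[(1+j)^p-1]\,\dd\Lambda$ is finite by~\eqref{integrable}, and $e^{-C_pt}\ell_t^p$ is a nonnegative local supermartingale.
\end{proof}

\noindent{\bf The nonlinear semigroup.} For a Borel function $F:\C^2\to[0,1]$ we define
\[
U_tF(g):=1-\E\prod_{u\in\cN_t}\big(1-F(gg_u)\big).
\]
If $F\ge0$ exceeds $1$, we put $U_tF:=U_t\min\{F,1\}$. The maps $U_t$ form an order-preserving semigroup that commutes with similarities. The number $U_tF(g)$ is the probability that some $u$ is marked, if each one is marked independently with probability $F(gg_u)$. The union bound and thinning therefore give, for $0\le\varepsilon\le1$,
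\begin{gather}
U_t(F+G)\le U_tF+U_tG,\qquad\varepsilon\,U_tF\le U_t(\varepsilon F),\label{subadd}\\
|U_tF-U_tG|(g)\le U_t|F-G|(g)\le\E\min\Big\{1,\sum_{u\in\cN_t}|F-G|(gg_u)\Big\}.\label{diff}
\end{gather}

\noindent{\bf Existence and uniqueness.} By a \emph{solution} we mean a locally H\"older continuous function $N:\C^2\times[0,\infty)\to[0,1]$ such that $N\le C_T|x-y|$ on each interval $[0,T]$, and which for $x\ne y$ is $C^1$ in time and satisfies~\eqref{BK}. The integral then converges absolutely, by~\eqref{BK2} and~\eqref{integrable}.

\begin{proposition}\label{wellposed}
\textup{(i)} If $N_0$ satisfies~\eqref{H1} and $N_0\le C|x-y|^\mu$ for some $\mu>1$, then $U_tN_0$ is a solution.

\noindent\textup{(ii)} Let $N_1,N_2$ be solutions and $\gamma$ a M\"obius map. Let $\Omega$ be the set of pairs of distinct points of $\C\setminus\{\gamma^{-1}(\infty)\}$. If $N_1=N_2\circ\gamma$ on $\Omega$ at time $0$, then this holds at all times. In particular, solutions are unique.
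\end{proposition}

\begin{proof}
(i) Define $N^\varepsilon$ like $U_tN_0$, using the truncated cascade. Conditioning on the first splitting shows that $N^\varepsilon$ solves~\eqref{BK2} with the integral restricted to $|g_w^-|\ge\varepsilon$. Since $N_0\le C|g|$, we have $N^\varepsilon\le Ce^{t\kappa(1)}|g|$. By~\eqref{scheffe} and generalized dominated convergence, $N^\varepsilon\to U_tN_0$ pointwise.

Choose $\alpha>0$ with $\mu(1-\alpha)\ge1$ and $(k+1)\alpha<1$. If $g,g'$ lie in a bounded set and their endpoints differ by at most $h$, then, in any of the cascades,
\[
|N_0(gg_u)-N_0(g'g_u)|\le C\min\{h\ell_t^{k+1},1,r_u^\mu\}\le C(h\ell_t^{k+1})^\alpha r_u .
\]
Summing over $u$ and using Lemma~\ref{length}, we get $|N^\varepsilon(g,t)-N^\varepsilon(g',t)|\le Ch^\alpha$, uniformly in $\varepsilon$ and for bounded $t$. So the integrand in~\eqref{BK2} is bounded by $C|g_w^-|^\alpha$, locally uniformly in $(g,t)$. We may thus let $\varepsilon\to0$ in the equation integrated in time. The limit is locally Lipschitz in $t$, and then $C^1$ in $t$ by dominated convergence.

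(ii) Let $\mathcal LH(x,y):=\int[H(x,z)+H(z,y)-H(x,y)]K_{xy}(\dd z)$, and take $H:=|x-y|^{1/2}(1+|x|+|y|)^{1/2}$. For $z=x+(y-x)w$ we have
\[
H(x,z)\le|w|^{1/2}(1+|1-w|)^{1/2}H(x,y),\qquad H(z,y)\le|1-w|^{1/2}(1+|w|)^{1/2}H(x,y).
\]
Hence $\mathcal LH\le C_0H$, by~\eqref{integrable}. By invariance, $\bar H:=H+H\circ\gamma$ satisfies $\mathcal L\bar H\le C_0\bar H$ on $\Omega$. The difference $W:=N_1-N_2\circ\gamma$ solves
\[
\partial_tW(x,y)=\int\big[(1-N_1(z,y))W(x,z)+(1-N_2\circ\gamma(x,z))W(z,y)-W(x,y)\big]K_{xy}(\dd z).
\]

Fix $\varepsilon,T>0$. The set $A:=\{x\ne y:\ \min\{1,C_T|x-y|\}\ge\varepsilon H\}$ is compact. A dipole at which $|W|\ge\varepsilon\bar H$ for some $t\le T$ belongs to $A\cup\gamma^{-1}A$ and satisfies $\bar H\le1/\varepsilon$. These two conditions keep its endpoints away from each other, from $\infty$ and from $\gamma^{-1}(\infty)$. So such dipoles lie in a compact subset of $\Omega$.

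Consequently, if $W$ reaches $B:=\varepsilon e^{(C_0+1)t}\bar H$ before time $T$, there is a first point of contact. At that point $(C_0+1)B\le\partial_tW\le\mathcal LB\le C_0B$, which is absurd. The same argument applies to $-W$, and we let $\varepsilon\to0$.
\end{proof}

\noindent{\bf Extremes of branching random walks.} We use the following known results, stated under a stronger moment condition than necessary. Part (i) is in~\cite{Aid}. Parts (ii) and (iii) are in~\cite[Theorem 1.1 and Section 2]{Mad}.

\begin{theorem}[A\"{\i}d\'ekon; Madaule]\label{BRW}
Let $(V(u))$ be a non-lattice branching random walk on $\mathbb R$ in which each individual has at least two, and possibly infinitely many, children. Assume that, with sums over the first generation and for some $p>1$,
\[
\E\sum e^{-V}=1,\quad\E\sum Ve^{-V}=0,\quad\E\sum V^2e^{-V}<\infty,\quad\E\Big(\sum(1+V_+)e^{-V}\Big)^p<\infty .
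\]
Set $\widetilde V(u):=V(u)-\frac32\log n$ for $u$ in generation $n$.
\begin{itemize}
\item[(i)] $\sum_{|u|=n}V(u)e^{-V(u)}$ converges almost surely to some $D\in(0,\infty)$, and $\min_{|u|=n}\widetilde V(u)$ converges in law to a finite random variable.
\item[(ii)] The point process $\{\widetilde V(u)\}_{|u|=n}$ converges in law, in the vague topology, to $\{a_i+d_{ij}-\log D\}_{i,j}$. Here $\{a_i\}$ is a Poisson process of intensity $ce^a\dd a$ with $c>0$, the $\{d_{ij}\}_j$ are copies of a fixed point process, and all these objects and $D$ are independent.
\item[(iii)] For each $\beta>1$ there is $C$ such that $\Prob\big(\sum_{|u|=n}e^{-\beta\widetilde V(u)}\ge e^{\beta a}\big)\le Cae^{-a}$ for all $n\ge2$ and $a\ge1$.
\end{itemize}
\end{theorem}

We apply this to the cascade at integer times, with $V(u):=\lambda_*(c_*n-\log r_u)$ for $u\in\cN_n$. The first three conditions follow from~\eqref{m} and~\eqref{mean}. The fourth follows from Lemma~\ref{length}, because $\sum(1+V_+)e^{-V}\le C(\ell_1+\ell_1^{\lambda_*})$. The walk is non-lattice since $\pi_1$ has an absolutely continuous part. Note that $\widetilde V(u)=-\lambda_*\log(r_ue^{-m(n)})+o(1)$, with a deterministic error. The profile in Theorem~\ref{main} will be
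\begin{equation}\label{Phi}
\Phi(a):=1-\E\exp(-Da^{\lambda_*}).
\end{equation}
It is an increasing homeomorphism from $[0,\infty)$ onto $[0,1)$.

\section{Traveling-wave behavior: Plan of the proof of Theorem~\ref{main}}\label{sec:plan}

Fix $\mu$ as in~\eqref{H2}, and $\mu'\in(\lambda_*,\mu)$. Let $\cK$ be the class of continuous $F:\C^2\to[0,1]$ such that $F\le A|x-y|^\mu$ for some $A$. It is preserved by $U_t$, by~\eqref{mean} and dominated convergence. We test solutions on the dipoles
\[
p_{n,\zeta}:=(0,\zeta e^{-m(n)}),\qquad n\in\mathbb N,\ \zeta\in\C .
\]
We say that $F\in\cK$ is \emph{good} if there is $q\in[0,\infty)$ such that
\begin{equation}\label{good}
\lim_{n\to\infty}U_nF(p_{n,\zeta})=\Phi(q|\zeta|)\qquad\text{for all }\zeta\in\C .
\end{equation}
The core of the proof is to show that every $F\in\cK$ is good.

\smallskip
\noindent\underline{1. Horospherical data.} Functions of $|x-y|$ are good by Theorem~\ref{BRW}.

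\smallskip
\noindent\underline{2. Loss of the orientation.} If $F$ depends only on $y-x$, we replace the solution at a large time by its angular average. Ahead of the front the equation is almost linear, and the linear flow damps the angular modes. The nonlinear error is located at the front, and the logarithmic delay makes its later influence small.

\smallskip
\noindent\underline{3. Freezing of the impact parameter.} For general $F$, we replace $U_TF(x,y)$ by $U_TF(0,y-x)$. The dipoles on which $U_TF$ is evaluated lie at distance of order $e^{-c_*T}$ from $0$. This is the counterpart of the exponentially small curvature term of~\cite{GGQ}, and it relies on $c_*>0$.

\smallskip
\noindent\underline{4. Conclusion.} We pass to real times, prove that the scale is positive, and treat the region behind the front.

\section{Traveling-wave behavior: Proof of Theorem~\ref{main}}\label{sec:details}

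\subsection{Tools to control the errors}

\begin{lemma}\label{tail}
Let $\tau\in(\lambda_*,2)$ and $\lambda\in[1,\lambda_*)$. For all $a,t\ge0$ and $n\in\mathbb N$,
\begin{equation}\label{tail1}
\E\min\Big\{1,a^\tau\sum_{u\in\cN_t}r_u^\tau\Big\}\le C\big(ae^{m(t)}\big)^\lambda,\qquad\E R_n\le Ce^{m(n)} .
\end{equation}
In particular,
\begin{equation}\label{tail2}
F\le A|x-y|^\tau\quad\Longrightarrow\quad U_tF(g)\le C\big(A^{1/\tau}|g|e^{m(t)}\big)^\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $M_t:=(\sum_{u\in\cN_t}r_u^\tau)^{1/\tau}$. Theorem~\ref{BRW}(iii) with $\beta=\tau/\lambda_*$ gives $\E M_t^\lambda\le Ce^{\lambda m(t)}$ for integers $t\ge2$, and the case $t=0$ is trivial. The bound extends to all $t$, because by Jensen's inequality and~\eqref{mean} the conditional mean of $M_{n+s}^\lambda$ at time $n$ is at most $e^{s\kappa(\tau)}M_n^\lambda$. As $\min\{1,v^\tau\}\le v^\lambda$, the first estimate follows, and with it~\eqref{tail2}.

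By Lemma~\ref{length} and the branching property, $R_{n+1}\le R_n+\sup_{v\in\cN_n}r_v\ell^{(v)}$, where the $\ell^{(v)}$ are independent copies of $\ell_1$. The conditional mean of this supremum is at most $(\E\ell_1^\tau)^{1/\tau}M_n$. Since $c_*>0$, we obtain $\E R_n\le1+C\sum_{j<n}e^{m(j)}\le Ce^{m(n)}$.
\end{proof}

Unless otherwise stated, we use this lemma with $\lambda=1$.

\begin{lemma}\label{continuity}
Let $F_j,F\in\cK$ be bounded by $A|x-y|^\mu$ with the same $A$, and let $F_j\to F$ locally uniformly. Then $\sup_n|U_nF_j-U_nF|(p_{n,1})\to0$.
\end{lemma}

\begin{proof}
Fix $L$. Since $\mu'<\mu$, we have $|F_j-F|\le\varepsilon_j|x-y|^{\mu'}$ for $|x|,|y|\le L$, with $\varepsilon_j\to0$. By~\eqref{diff} and~\eqref{tail1},
\[
|U_nF_j-U_nF|(p_{n,1})\le\Prob(R_n>Le^{m(n)})+C\varepsilon_j^{1/\mu'}\le C/L+C\varepsilon_j^{1/\mu'} .
\]
Let $j\to\infty$ and then $L\to\infty$.
\end{proof}

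\begin{lemma}\label{closure}
Let $F\in\cK$. Suppose that for every $\varepsilon>0$ there are a good $G$ and an integer $T\ge0$ such that
\[
\limsup_{n\to\infty}|U_nF-U_{n-T}G|(p_{n,\zeta})\le\varepsilon|\zeta|\qquad\text{for all }\zeta\in\C .
\]
Then $F$ is good.
\end{lemma}

\begin{proof}
We have $p_{n,\zeta}=p_{n-T,\zeta_n}$ with $\zeta_n\to e^{-c_*T}\zeta$. Lemma~\ref{continuity}, applied to the functions $G(\zeta_n\cdot,\zeta_n\cdot)$, shows that $U_{n-T}G(p_{n,\zeta})\to\Phi(q_\varepsilon|\zeta|)$, for some $q_\varepsilon$ independent of $\zeta$. Along a sequence $\varepsilon\to0$ we have $q_\varepsilon\to q\in[0,\infty]$. This gives~\eqref{good} for $\zeta\ne0$, with $\Phi(\infty):=1$. By~\eqref{tail2}, $\Phi(q|\zeta|)\le C|\zeta|$, so $q$ is finite.
\end{proof}

\subsection{Horospherical data}

\begin{proposition}\label{radial}
If $F\in\cK$ has the form $F=\phi(|x-y|)$, then $F$ is good.
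\end{proposition}

\begin{proof}
Assume first that $\phi$ has compact support in $(0,\infty)$. The product in the definition of $U_nF(p_{n,\zeta})$ is then a bounded, vaguely continuous function of the point process $\{r_ue^{-m(n)}\}$. By Theorem~\ref{BRW}(ii) and the exponential formula for Poisson processes, its mean tends to $\E\exp(-D|\zeta|^{\lambda_*}q^{\lambda_*})$, where
\[
q^{\lambda_*}:=\int_{\mathbb R}ce^a\,\E\Big[1-\prod_j\big(1-\phi(e^{-(a+d_{1j})/\lambda_*})\big)\Big]\dd a .
\]
This is~\eqref{good}, and $q<\infty$ by~\eqref{tail2}.

In general, cutting off $\phi$ near $0$ and $\infty$ gives compactly supported $\phi_j$ with $0\le\phi(a)-\phi_j(a)\le\varepsilon_ja^{\mu'}$ and $\varepsilon_j\to0$. We conclude by~\eqref{diff}, \eqref{tail2} and Lemma~\ref{closure} with $T=0$.
\end{proof}

\subsection{Loss of the orientation}

\begin{proposition}\label{angle}
If $F\in\cK$ depends only on $r=y-x$, then $F$ is good.
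\end{proposition}

\begin{proof}
Let $F\le G_0:=\min\{1,A|r|^\mu\}$, and set $F_t:=U_tF$ and $G_t:=U_tG_0$. These are functions of $r\in\C$, the function $G_t$ is radial, and $F_t\le G_t$. A bar will denote the average over the argument of $r$. It commutes with the linear semigroup $P_sf(r):=\int f(r\xi)\,\pi_s(\dd\xi)$. Let $s,T$ be positive integers.

\smallskip
\noindent\textsc{Step 1.} We claim that, for some $\varkappa>0$ independent of $s$ and $T$,
\begin{equation}\label{gap}
|P_s(F_T-\overline{F_T})|\le e^{-\varkappa s}P_sG_T .
\end{equation}
Let $J$ be a positive multiple of Lebesgue measure on $\{\frac14<|w|<\frac12\}$, so small that $J\le\nu$. We also write $J$ for the associated convolution operator. By~\eqref{mean}, $P_s=P_s'e^{sJ}$, where $P'_s$ is convolution with the positive measure $\theta_s*\exp_*(s(\nu-J))$.

The function $f:=F_T-\overline{F_T}$ satisfies $Jf=0$ and $|f|\le G_T$. Hence $|P_sf|=|P'_sf|\le P'_sG_T$. On the other hand, $G_0(wr)\ge|w|^\mu G_0(r)$ for $|w|\le1$, and $G_T$ inherits this property by~\eqref{subadd}. Thus $JG_T\ge\varkappa G_T$ with $\varkappa:=\int|w|^\mu J(\dd w)$, and so $P_sG_T\ge e^{\varkappa s}P'_sG_T$. This proves~\eqref{gap}.

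\smallskip
\noindent\textsc{Step 2.} If $a_u\in[0,1]$ and $X=\sum a_u<\infty$, then
\[
0\le X-\Big(1-\prod(1-a_u)\Big)\le X-1+e^{-X}\le X^\mu .
\]
We take $a_u=F_T(r\xi_u)$ or $a_u=G_T(r\xi_u)$, for $u\in\cN_s$. In both cases $X\le C|r|e^{m(T)}\ell_s$, by~\eqref{tail2}. Lemma~\ref{length} gives
\[
|F_{T+s}-P_sF_T|\le\mathcal E,\qquad|G_{T+s}-P_sG_T|\le\mathcal E,\qquad\mathcal E(r):=C_s\big(|r|e^{m(T)}\big)^\mu,
\]
with $C_s$ independent of $T$. Together with~\eqref{gap} and~\eqref{subadd}, this yields
\[
|F_{T+s}-\overline{F_{T+s}}|\le e^{-\varkappa s}G_{T+s}+3\mathcal E\le U_{T+s}(e^{-\varkappa s}G_0)+3\mathcal E .
\]

\noindent\textsc{Step 3.} Put $n'=n-T-s$. By~\eqref{diff}, \eqref{subadd} and~\eqref{tail2},
\begin{align*}
|U_nF-U_{n'}\overline{F_{T+s}}|(p_{n,\zeta})&\le U_n(e^{-\varkappa s}G_0)(p_{n,\zeta})+U_{n'}(3\mathcal E)(p_{n,\zeta})\\
&\le\big(Ce^{-\varkappa s/\mu}+C'_se^{m(T)+m(n')-m(n)}\big)|\zeta| .
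\end{align*}
As $n\to\infty$, the last exponential tends to $e^{-c_*s}(1+T)^{-3/(2\lambda_*)}$. We choose first $s$ and then $T$ large. Since $\overline{F_{T+s}}$ is good by Proposition~\ref{radial}, Lemma~\ref{closure} applies.
\end{proof}

\subsection{Freezing of the impact parameter}

\begin{proposition}\label{allgood}
Every $F\in\cK$ is good.
\end{proposition}

\begin{proof}
For an integer $T$, the function $G(x,y):=U_TF(0,y-x)$ is good by Proposition~\ref{angle}. Let $r=\zeta e^{-m(n)}$. For $u\in\cN_n$, let $a_u$ be the first endpoint of the dipole at time $n-T$ from which $u$ descends. By the branching property,
\begin{align*}
U_nF(p_{n,\zeta})&=1-\E\prod_{u\in\cN_n}\big(1-F(rx_u,ry_u)\big),\\
U_{n-T}G(p_{n,\zeta})&=1-\E\prod_{u\in\cN_n}\big(1-F(rx_u-ra_u,ry_u-ra_u)\big).
\end{align*}
Define
\[
\varepsilon(L,h):=\sup\Big\{\frac{|F(x,y)-F(x-a,y-a)|}{|x-y|^{\mu'}}:\ |x|,|y|\le L,\ x\neq y,\ |a|\le h\Big\}.
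\]
Since $F\in\cK$ and $\mu'<\mu$, we have $\varepsilon(L,h)\to0$ as $h\to0$ for each $L$. On the event $\{|r|R_n\le L,\ |r|R_{n-T}\le h\}$, the two products differ by at most $\min\{1,\varepsilon(L,h)|r|^{\mu'}\sum r_u^{\mu'}\}$. By~\eqref{tail1} and Markov's inequality,
\[
\limsup_{n\to\infty}|U_nF-U_{n-T}G|(p_{n,\zeta})\le C\Big(\frac1L+\varepsilon(L,h)^{1/\mu'}+\frac{e^{-c_*T}}{h}\Big)|\zeta| .
\]
We choose $L$ large, then $h$ small, then $T$ large, and apply Lemma~\ref{closure}.
\end{proof}

\subsection{The front and the region ahead of it}

From now on $N(\cdot,t)=U_tN_0$ is the solution given by Proposition~\ref{wellposed}.

\begin{proposition}\label{front}
There is a continuous $Q:\C\to(0,\infty)$ such that, for all $R$ and $L$, the limit~\eqref{conv} holds with the supremum restricted to $|x-y|e^{m(t)}\le L$. Moreover, $\Phi(|x-y|e^{c_*t})$ is a solution.
\end{proposition}

\begin{proof}
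\textsc{Step 1.} For $b\in\C$ and $s\ge0$, let $q(b,s)$ be the constant in~\eqref{good} for the function $N(b+\cdot,b+\cdot,s)\in\cK$. Let $n_j\to\infty$, $x_j\to b$, $s_j\to s$ and $\zeta_j\to\zeta$. Lemma~\ref{continuity}, applied to $F_j=N(x_j+\zeta_j\cdot,x_j+\zeta_j\cdot,s_j)$, gives
\begin{equation}\label{seq}
N\big(x_j,x_j+\zeta_je^{-m(n_j)},n_j+s_j\big)\to\Phi\big(q(b,s)|\zeta|\big).
\end{equation}
Since this holds for all such sequences, $q$ is continuous. Since $m(n+1)-m(n)\to c_*$, it also follows that $q(b,1)=e^{c_*}q(b,0)$.

Now evaluate $N(\cdot,n+s+s')=U_{s'}N(\cdot,n+s)$ at $(b,b+\zeta e^{-m(n)})$. Each factor of the product converges by~\eqref{seq}, and differs from $1$ by at most $C|\zeta|r_u$ by~\eqref{tail2}. As $\ell_{s'}<\infty$, we may let $n\to\infty$ and obtain
\begin{equation}\label{flow}
\Phi\big(q(b,s+s')|\zeta|\big)=1-\E\prod_{u\in\cN_{s'}}\big(1-\Phi(q(b,s)|\zeta|r_u)\big).
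\end{equation}
In particular, $q(b,\cdot)$ is either identically zero or everywhere positive.

\smallskip
\noindent\textsc{Step 2.} We rule out the first alternative. Take $s>0$ so small that $N(\cdot,s)\not\equiv0$. Suppose that $N(x,y,s)=0$ for some $x\ne y$. Then $\partial_tN(x,y,s)=0$, and~\eqref{BK} forces $N(x,z,s)=N(z,y,s)=0$ for all $z$. Repeating the argument at $(x,z)$ gives $N(\cdot,s)\equiv0$, a contradiction. So $N(\cdot,s)>0$ off the diagonal.

By Theorem~\ref{BRW}(i) and~\eqref{tail1} there is $A$ such that, for large $n$, with probability at least $\frac12$ we have both $R_n\le Ae^{m(n)}$ and $\max_{\cN_n}r_u\ge e^{m(n)}/A$. Therefore
\[
N(b,b+e^{-m(n)},n+s)\ge\tfrac12\min\big\{N(x,y,s):\ |x-b|,|y-b|\le A,\ |x-y|\ge1/A\big\}>0,
\]
and $q(b,s)>0$.

\smallskip
\noindent\textsc{Step 3.} Taking $|\zeta|=1/q(b,s)$ in~\eqref{flow}, we see that $q(b,s+s')/q(b,s)$ depends only on $s'$. By continuity it is an exponential, and its value at $s'=1$ is $e^{c_*}$. Thus $q(b,s)=e^{c_*s}Q(b)$, where $Q:=q(\cdot,0)$.

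Any sequence $t_j\to\infty$ can be written as $n_j+s_j$ with $s_j\in[0,1)$, and then $m(t_j)-m(n_j)-c_*s_j\to0$. The first claim now follows from~\eqref{seq} by extracting convergent subsequences.

Finally,~\eqref{flow} says that $U_t$ maps $\Phi(|x-y|)$ to $\Phi(|x-y|e^{c_*t})$. From~\eqref{tail2} and $Q>0$ we get
\begin{equation}\label{Phitail}
\Phi(a)\le C_\lambda a^\lambda\qquad\text{for }1\le\lambda<\lambda_* .
\end{equation}
By~\eqref{Phi}, $a\Phi'(a)\le\lambda_*\Phi(a)$, so $\Phi$ is Lipschitz. Proposition~\ref{wellposed}(i) gives the second claim.
\end{proof}

\subsection{The region behind the front}

Here we use that a dipole quickly emits dipoles of every smaller order of magnitude.

\begin{lemma}\label{emit}
For every $\varepsilon>0$ there is $A>1$ such that, for all $0<a\le1/A$,
\[
\Prob\big(a\le r_u\le Aa\ \text{ for some }u\in\cN_1\big)\ge1-\varepsilon .
\]
\end{lemma}

\begin{proof}
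Choose $B\ge2$ such that $|\eta_t|\in[1/B,B]$ for all $t\le1$ with probability at least $1-\varepsilon/3$. Consider the atoms of the first individual with $t_i\le1$ and $B^2a\le|g^-_{w_i}|\le Aa/B^2$. Their number is Poisson, with mean at least $\frac12\log(A/B^4)$. For large $A$, there is such an atom with probability at least $1-\varepsilon/3$. With conditional probability at least $1-\varepsilon/3$, the child born at the first of them changes its size by a factor at most $B$ before time $1$. If the three events occur, its size at time $1$ lies in $[a,Aa]$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Fix $R$ and $\varepsilon$, and let $A$ be as in Lemma~\ref{emit}. By Lemma~\ref{length} there is $R'\ge R$ such that a cascade started from a dipole in the disc of radius $R$ lies, at time $1$, in the disc of radius $R'$ with probability at least $1-\varepsilon$. Choose $L$ such that $\Phi(LQ(x))\ge1-\varepsilon$ for $|x|\le R'$.

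By Proposition~\ref{front}, for large $t$ we have $N(\cdot,t-1)\ge1-2\varepsilon$ on the dipoles in the larger disc whose size lies in $e^{-m(t-1)}[L,AL]$. Let $|x|,|y|\le R$ and $|x-y|\ge ALe^{-m(t-1)}$. Lemma~\ref{emit} with $a=Le^{-m(t-1)}/|x-y|$ gives
\[
N(x,y,t)=U_1N(\cdot,t-1)(x,y)\ge1-4\varepsilon .
\]
For these dipoles $\Phi(|x-y|Q(x)e^{m(t)})\ge1-\varepsilon$ as well. The remaining dipoles are covered by Proposition~\ref{front}.
\end{proof}

\section{Localized targets: Proofs of Theorem~\ref{localized} and Corollary~\ref{nosym}}\label{sec:loc}

\subsection{Uniform convergence and the cross section}

Assume~\eqref{H*}. For each rotation $\gamma$, the datum $N_0\circ\gamma$ satisfies~\eqref{H1}--\eqref{H2}, with constants independent of $\gamma$. By Proposition~\ref{wellposed}(ii), its solution is $N\circ\gamma$. So $N$ extends continuously to $\Sph^2\times[0,\infty)$ and solves the equation at every pair of distinct points. Rotating a dipole to the position $(x,-x)$ with $|x|\le1$, we deduce from~\eqref{tail2} that
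\begin{equation}\label{tail3}
N\le C_\lambda\big(\delta e^{m(t)}\big)^\lambda\qquad\text{for }1\le\lambda<\lambda_* .
\end{equation}

On bounded sets, the ratio $(1+|x|^2)\delta(x,y)/|x-y|$ lies between two positive constants and tends to $1$ as $|x-y|\to0$. Hence~\eqref{conv} is equivalent to statement (i) restricted to bounded sets. The same holds for $N\circ\gamma$, with a continuous positive function $\widehat Q_\gamma$. Since $\Phi$ is injective, $\widehat Q_\gamma=\widehat Q\circ\gamma$ wherever both are defined. This extends $\widehat Q$ to $\Sph$. Finitely many rotated copies of $\{|x|,|y|<2\}$ cover $\Sph^2$, and (i) follows.

To prove (ii), substitute $b=e^{m(t)/2}v$ in the definition of $\sigma$. For $v\ne0$, we have $b\to\infty$ and $\delta(b+\frac r2,b-\frac r2)e^{m(t)}\to|r|/|v|^2$. By~\eqref{tail3} with $\lambda>1$, for large $t$ the integrand is bounded by the integrable function $C\min\{1,|v|^{-2\lambda}\}$. Therefore, by (i),
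\[
e^{-m(t)}\sigma(r,t)\to2\int_\C\Phi\Big(\frac{\widehat Q(\infty)|r|}{|v|^2}\Big)\dd^2v=2\pi\widehat Q(\infty)|r|\int_0^\infty\frac{\Phi(a)}{a^2}\,\dd a .
\]
The last integral is finite by~\eqref{Phitail}.

\subsection{The saturated region}

We prove (iii). The function $S:=1-N$ solves
\[
\partial_tS=\mathcal B[S]:=\int\big[S(x,z)S(z,y)-S(x,y)\big]K_{xy}(\dd z).
\]
We compare it with barriers $W=e^{-h(Z)}$, where $Z:=\log\delta(x,y)+m(t)+L$. In the notation of~\eqref{triangle},
\[
\frac{\partial_tW}{W}=-h'(Z)m'(t),\qquad\frac{\mathcal B[W]}{W}=I:=\int\big(e^{h(Z)-h(Z+\log\omega)-h(Z+\log\omega')}-1\big)K_{xy}(\dd z).
\]

\noindent\textsc{Step 1: upper barrier.} Let $0<a<1/c_*$ and $h(Z)=aZ_+^2$, and let $Z$ be large. By~\eqref{triangle},
\[
h(Z)-h(Z+\log\omega')\le4aZ\min\{\omega,\tfrac12\}.
\]
If $\omega\ge Z^{-2}$, the exponent in $I$ is at most $2aZ-a(Z-2\log Z)^2<0$. If $\omega<Z^{-2}$, the integrand is at most $e^{-h(Z+\log\omega)}-1+CZ\omega$. So~\eqref{omega} gives
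\[
I\le-2\int_0^{Z-2\log Z}(1-e^{-av^2})\,\dd v+C\le-2Z+4\log Z+C .
\]
As $m'\le c_*$, there is $Z_0>0$, independent of $L$, such that $\partial_tW>\mathcal B[W]$ for $Z\ge Z_0$.

By (i) and $\delta\le1$, we can fix $L<0$ so that $S<e^{-h(Z_0)}$ wherever $Z\ge0$. Then $S\le W$ for $Z\le Z_0$, strictly if $Z=Z_0$, and $Z<0$ everywhere at $t=0$. The set $\{Z\ge Z_0,\ t\le T\}$ is compact. If $S$ reached $W$ in this set, there would be a first point of contact, with $Z>Z_0$. At that time $S\le W$ everywhere, so at that point
\[
\partial_tS\ge\partial_tW>\mathcal B[W]\ge\mathcal B[S],
\]
which is impossible. Hence $S\le W$.

\smallskip
\noindent\textsc{Step 2: lower barrier.} First, $S>0$ for $t>0$. Indeed, if $S(x,y,t)=0$, then $\partial_tS(x,y,t)=0$, so $S(x,z,t)S(z,y,t)=0$ for all $z$. Repeated bisection produces arbitrarily small dipoles with $S=0$, contrary to~\eqref{tail3}.

Let $a>1/c_*$, and fix $t_1>0$ with $am'(t_1)>1$. Take $h(Z)=e^Z$ for $Z\le0$ and $h(Z)=1+Z+aZ^2$ for $Z\ge0$. The integrand of $I$ is always at least $-1$. If $Z\ge1$ and $\omega<e^{-Z}$, it is at least $-e^Z\omega-CZ\omega$, by~\eqref{triangle}. So~\eqref{omega} gives $I\ge-2Z-C$. Since $m'$ is increasing, there is $Z_0$ such that $\partial_tW<\mathcal B[W]$ for $Z\ge Z_0$ and $t\ge t_1$.

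Enlarge $Z_0$ so that $e^{-h(Z_0)}<\min S(\cdot,t_1)$. By~\eqref{tail3}, $N\le Ce^{Z-L}$. For large $L$ this is smaller than $1-e^{-h(Z)}$ whenever $Z\le Z_0$. Thus $S>W$ for $Z\le Z_0$, and also at $t=t_1$. The contact argument of Step 1 gives $S\ge W$ for $t\ge t_1$.

Letting $a\to1/c_*$ in both steps proves (iii), and completes the proof of Theorem~\ref{localized}.\qed

\subsection{Persistence of asymmetry}

\begin{proof}[Proof of Corollary~\ref{nosym}]
We use two distant copies of one target, in the spirit of Rossi's Euclidean example~\cite{Ros}. Let $N_0$ satisfy~\eqref{H*}, with associated function $Q$. For $L>0$, the datum
\[
\max\{N_0(x-L,y-L),\,N_0(x+L,y+L)\}
\]
also satisfies~\eqref{H*}, since translations are bi-Lipschitz for $\delta$. Let $Q_L$ be its associated function. Monotonicity of $U_t$ gives $Q_L(\pm L)\ge Q(0)$. By~\eqref{subadd} and Theorem~\ref{localized},
\[
\Phi(Q_L(0))\le\Phi(Q(-L))+\Phi(Q(L))\to0\qquad\text{as }L\to\infty .
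\]
So $Q_L(0)<\min\{Q_L(-L),Q_L(L)\}$ for large $L$, and $1/Q_L$ is not convex. The reciprocal of a function of the form~\eqref{round} is convex.
\end{proof}

\end{document}
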